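\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{condA}{Condition $\mathfrak A$}
\newtheorem*{condB}{Condition $\mathfrak B$}
\newtheorem*{condC}{Condition $\mathfrak C$}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\K}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jump}[1]{\langle #1\rangle}
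\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Singular SDEs without taming]{Singular stochastic differential equations without taming: the sharp strong rate on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler--Maruyama scheme for multidimensional stochastic differential equations with uniformly elliptic noise. The drift and the gradient of the diffusion coefficient satisfy the Ladyzhenskaya--Prodi--Serrin condition, equality included, and no taming condition is imposed on the scheme. On the critical line we prove the strong rate $n^{-1/2}\exp(N(\log n)^\vartheta)$ with an explicit $\vartheta<1$, and we show that $\vartheta$ cannot be lowered. Below the critical line, and on it for coefficients in a Lorentz space, the exponential factor disappears and the error estimate is two-sided. If the drift is $p$-integrable in space, these rates hold for the $p$-th moment of the error of the classical scheme, while its higher moments can be infinite.
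\end{abstract}
\maketitle

\section{Introduction}
This article determines the strong rate of convergence of the Euler--Maruyama scheme for the equation
\begin{equation}\label{sde}
dX_t=b(t,X_t)\,dt+\sigma(t,X_t)\,dB_t,\qquad X_0=x_0,\quad t\in[0,1].
\end{equation}
Here $d\ge1$, $B$ is a $d$-dimensional Brownian motion with respect to a filtration $(\cF_t)$ satisfying the usual conditions, and $x_0$ is $\cF_0$-measurable. The matrix $\sigma$ is uniformly elliptic, and the coefficients satisfy the Ladyzhenskaya--Prodi--Serrin condition
\begin{equation}\label{lps}
b\in L_q([0,1];L_p(\R^d)),\quad \nabla\sigma\in L_{q_0}([0,1];L_{p_0}(\R^d)),\quad \frac dp+\frac2q\le1,\quad\frac d{p_0}+\frac2{q_0}\le1,
\end{equation}
with exponents in $[2,\infty)$. Under strict inequalities, strong well-posedness goes back to Krylov and R\"ockner \cite{KR} and Zhang \cite{Zh,XXZZ}. The case of equality, the \emph{critical line}, was treated later by Nam \cite{Nam} in a Lorentz space, by R\"ockner and Zhao \cite{RZ}, and by Krylov \cite{K21,K26}; see also \cite{LZ}.

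With $k_n(t)=\lfloor nt\rfloor/n$ and an approximation $b^n$ of $b$, the scheme is
\begin{equation}\label{em}
dX^n_t=b^n(t,X^n_{k_n(t)})\,dt+\sigma(t,X^n_{k_n(t)})\,dB_t,\qquad X^n_0=x_0^n.
\end{equation}
The choice $b^n=b$ gives the classical scheme. L\^e and Ling \cite[Theorem 2.2]{LL} bound the strong error of \eqref{em} by a multiple of
\begin{equation}\label{old}
\|x_0-x_0^n\|+n^{-\alpha/2}+n^{-1/2}\log n+\varpi_n,
\end{equation}
where $\varpi_n$ measures the distance between $b^n$ and $b$. They need strict inequalities in \eqref{lps} and an $\alpha$-H\"older diffusion coefficient. They also need a taming condition on the supremum norm of $b^n$, which rules out the classical scheme when $b$ is unbounded. Their restriction on the order of the moments was removed by L\^e \cite{Le}.

We remove all three hypotheses. Theorem~\ref{main} covers the whole range \eqref{lps} and gives the rate $n^{-1/2}\exp(N(\log n)^\vartheta)$. Theorem~\ref{lower} shows that the exponent $\vartheta$ is optimal, for \eqref{em} and for every method based on the values of $B$ on the grid. Thus the rate $n^{-1/2}$ fails on the critical line, even with a power of $\log n$. In the setting of \cite{LL}, Theorem~\ref{two} replaces the two middle terms of \eqref{old} by $n^{-1/2}$ and makes the estimate two-sided. In place of a taming condition, both upper bounds contain the size of the largest drift step. This term is harmless for moments of order at most $p$.

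We briefly recall related work. For bounded measurable drift, the order $\frac12-\varepsilon$ is proved by Dareiotis, Gerencs\'er and L\^e \cite{DGL}, following \cite{DG}, and it is essentially optimal \cite{EMY}. For integrable drift and additive noise, Jourdain and Menozzi \cite{JM} obtain a weak rate for a scheme with a cutoff. More recent results include the rate $n^{-1/2}(\log n)^{3/2}$ for Lebesgue--Dini drift and Lipschitz diffusion coefficient \cite{WHLY}, and tamed schemes with L\'evy noise \cite{ZZ}. We do not know of a published strong rate on the critical line, nor of one for the classical scheme under \eqref{lps} alone.

Section~\ref{s2} states the results and Section~\ref{s3} collects tools. Sections~\ref{s4} and~\ref{s5} study the scheme and the equation, respectively. The upper bounds are proved in Section~\ref{s6} and the lower bound in Section~\ref{s7}. The appendix contains the parabolic estimates.

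\section{Main results}\label{s2}
Fix $p,p_0\in[2,\infty)$, both larger than $d$, and from now on define $q,q_0\in(2,\infty)$ by
\[
\frac dp+\frac2q=\frac d{p_0}+\frac2{q_0}=1 .
\]
Since the time interval is finite, this normalization covers all of \eqref{lps}. We write $L_\rho=L_\rho(\R^d)$, $\LL^\ell_\rho(I)=L_\ell(I;L_\rho)$ and $f_t=f(t,\cdot)$, and omit $I$ when $I=[0,1]$. The norm of $L_m(\Omega)$ is $\|\cdot\|_m$, the supremum norm is $\|\cdot\|_\infty$, and $\E_s=\E(\cdot|\cF_s)$. For a process $Y$, put $Y^*_t=\sup_{s\le t}|Y_s|$ and $Y^*=Y^*_1$. Let $h=1/n$, $t_k=kh$, $I_k=[t_k,t_{k+1}]$, $a=\sigma\sigma^\top$, and
\[
\phi(t)=\|b_t\|_{L_p},\qquad \phi_n(t)=\|b^n_t\|_{L_p},\qquad\kappa(t)=\|\nabla\sigma_t\|_{L_{p_0}}.
\]

\begin{condA}
The coefficients are Borel, and $K^{-1}\Id\le a\le K\Id$ for some $K\ge1$. For almost every $t$, $\sigma_t$ is continuous and weakly differentiable. Moreover,
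\[
\|\nabla\sigma\|_{\LL^{q_0}_{p_0}}+\|b\|_{\LL^q_p}+\sup_n\|b^n\|_{\LL^q_p}<\infty .
\]
\end{condA}
This condition is in force throughout. We choose versions of $b^n$ with $\int_0^1|b^n(t,x)|dt<\infty$ for every $x$, so that \eqref{em} is well defined. A process $Y$ is called \emph{admissible} if there is a constant $C$ such that
\begin{equation}\label{adm}
\E_s\int_s^1|f(t,Y_t)|^{3/2}dt\le C\|f\|_{\LL^q_p}^{3/2}\qquad\text{for all }s\in[0,1]\text{ and all Borel }f.
\end{equation}
Proposition~\ref{wp} shows that \eqref{sde} has exactly one admissible solution, and that it is strong. We denote it by $X$. Under the hypotheses of \cite{LL} pathwise uniqueness holds, so $X$ is the solution considered there.

\begin{definition}
For $m\in[1,\infty)$, the strong error and the largest drift step are
\[
\cE_n(m)=\|(X-X^n)^*\|_m,\qquad J_n(m)=\Big\|\max_{0\le k<n}\gamma_k\Big\|_m,\qquad\text{where }\gamma_k=\sup_{t\in I_k}\Big|\int_{t_k}^tb^n(r,X^n_{t_k})dr\Big|.
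\]
\end{definition}

\begin{theorem}\label{main}
Assume Condition $\mathfrak A$ and put
\[
\vartheta=\max\Big(1-\frac1q,\ 1-\frac2{q_0}\Big).
\]
For every $m\in[1,\infty)$ there is a constant $N$ such that, for all $n\ge2$,
\begin{equation}\label{maine}
\cE_n(m)\le e^{N(\log n)^\vartheta}\Big[\|x_0-x^n_0\|_m+n^{-1/2}+J_n(m)+\|b-b^n\|_{\LL^{q/2}_{p/2}}\Big].
\end{equation}
Moreover, $J_n(p)\le\|\gamma_0\|_p+N(\log n)^Nn^{-1/2}$ for all $n\ge3$.
\end{theorem}

In the next statement, $L_{q,r}$ is the Lorentz space on $[0,1]$; recall that $L_{q,q}=L_q$.

\begin{theorem}\label{lower}
Let $x_0=x_0^n=0$. There are coefficients satisfying Condition $\mathfrak A$ of each of the following two kinds:
\begin{enumerate}
\item[(a)] $\sigma=\Id$ and $\phi\in L_{q,r}$, for any prescribed $r\in(1,q]$; in this case put $\theta=1-1/r$;
\item[(b)] $b=0$; in this case put $\theta=1-2/q_0$.
\end{enumerate}
For these coefficients there is $c>0$ such that, for all large $n$, every random variable $\hat X$ that is a function of $(B_t)_{t\in[1/n,1]}$ satisfies
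\[
\|X_1-\hat X\|_2\ge n^{-1/2}\exp\Big(\frac{c\,(\log n)^{\theta}}{(\log\log n)^2}\Big).
\]
For every choice of $b^n$, the variable $X^n_1$ is such a function.
\end{theorem}

Case (a) with $r=q$ and case (b) show that $\vartheta$ is optimal in \eqref{maine} for all $d,p,p_0$ and all $m\ge2$; for instance, use the $b^n$ of Corollary~\ref{cor}(c). Case (a) also shows that the only Lorentz index for the drift that can allow the rate $n^{-1/2}$ is $r=1$. We now treat that index. Put
\[
[\varphi]_{q,I}=\int_0^\infty\big|\{t\in I:|\varphi(t)|>\lambda\}\big|^{1/q}d\lambda ,
\]
which is a norm on $L_{q,1}(I)$. Let $\K(I)=L_{q,1}(I;L_p)$ and $\K_0(I)=L_{q_0,1}(I;L_{p_0})$ carry the corresponding norms.

\begin{condB}
There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for every interval $I\subset[0,1]$,
\[
\|\nabla\sigma\|_{\K_0(I)}+\|b\|_{\K(I)}+\sup_n\|b^n\|_{\K(I)}\le\omega(|I|).
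\]
\end{condB}
As in \cite[Definition 2.1]{LL}, fix a large $\lambda$ and let $U$ solve
\begin{equation}\label{zv}
\partial_tU+\tfrac12a^{ij}\partial_{ij}U+(\nabla U)b^n=\lambda U-b^n,\qquad U_1=0
\end{equation}
(see Lemma~\ref{zvl}). Put
\[
\varpi_n(m)=\Big\|\sup_{t\le1}\Big|\int_0^t(\Id+\nabla U)(b-b^n)(r,X_r)dr\Big|\Big\|_m .
\]

\begin{theorem}\label{two}
Assume Conditions $\mathfrak A$ and $\mathfrak B$. For every $m\in[1,\infty)$ there is a constant $N$ such that, for all $n\ge1$,
\[
N^{-1}\big(\cE_n(m)+n^{-1/2}\big)\le\|x_0-x_0^n\|_m+n^{-1/2}+J_n(m)+\varpi_n(m)\le N\big(\cE_n(m)+n^{-1/2}\big).
\]
Moreover, $J_n(p)\le\|\gamma_0\|_p+Nn^{-1/2}$.
\end{theorem}

The hypotheses of \cite{LL} imply Condition $\mathfrak B$, by Lemma~\ref{lor}(iii). By H\"older's inequality, their taming condition gives $\gamma_k\le Nn^{-1/2}$ for all $k$. Theorem~\ref{two} therefore contains \cite[Theorem 2.2]{LL} and its extension to all moments in \cite{Le}.

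\begin{corollary}\label{cor}
Assume Condition $\mathfrak A$, and let $x_0^n=x_0$ and $n\ge3$.
\begin{enumerate}
\item[(a)] If $b^n=b$, then $\cE_n(p)\le e^{N(\log n)^\vartheta}(n^{-1/2}+\|\gamma_0\|_p)$.
\item[(b)] If $b^n=b$ does not depend on time and $|b|^m$ is not locally integrable, then $\cE_n(m)=\infty$.
\item[(c)] If $b^n=b\1_{\{|b|\le\sqrt n\}}$, then $\cE_n(m)\le e^{N(\log n)^\vartheta}n^{-1/2}$ for every $m<\infty$.
\end{enumerate}
If $b\in\K$ and $\nabla\sigma\in\K_0$, the exponential factor in (a) and (c) can be replaced by a constant.
\end{corollary}
\begin{proof}
Part (a) is immediate. In (c), $\gamma_k\le n^{-1/2}$ and $|b-b^n|\le n^{-1/2}|b|^2$. This bounds the last term of \eqref{maine}, and under Condition $\mathfrak B$ it bounds $\varpi_n(m)$ by Proposition~\ref{reg} and \eqref{kry} below. In (b), the density of $X^n_h$ is locally bounded away from zero. Hence $b(X^n_h)$ and $X^n_{2h}-X^n_h$ have no $m$-th moment. On the other hand, $X_{2h}-X_h$ has all moments by \eqref{adm} and Khasminskii's lemma.
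\end{proof}

\begin{remark}
The first step needs its own term, because no Lebesgue norm of $b$ controls $b(\cdot,x_0)$. For a time-independent drift, $\gamma_0=|b(x_0)|/n$. In general, cutting off $b$ at level $\sqrt n$ on the first step only gives the bound in (a) without $\gamma_0$. We do not treat infinite exponents in \eqref{lps}, and the upper and lower bounds on the critical line differ by a power of $\log\log n$ in the exponent.
\end{remark}

We outline the proofs. A parametrix expansion bounds the density of the untamed scheme. Long drift steps start from a set of small measure, so they cannot concentrate mass. Together with a Zvonkin transformation \cite{Zv} and a quadrature estimate, this gives Theorem~\ref{two}. On the critical line we discard a negligible set of times and cut $[0,1]$ into $(\log n)^{O(1)}$ blocks on which the Lorentz norms are small. Iterating over the blocks would lose a constant factor on each of them, which is too much. Instead, each local error is transported by the exact flow. We bound the Lipschitz constant of the flow by an energy estimate in $L_\ell$, and optimizing in $\ell$ produces $\vartheta$.

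Several ideas come from earlier work. The frame of the error analysis is that of \cite{DGL,LL}. The parametrix for the scheme goes back to \cite{GK}, and the role of $L_{q,1}$ to \cite{Nam}. Passing from conditional first moments to all moments follows \cite{Le}. Energy estimates for moments of the derivative of the flow were used in \cite{BFGM,K21}. The lower bound uses the coupling of noise of \cite{MY}.

\smallskip
\noindent\textbf{Convention.} The constant $N$ may change from line to line. It may depend on $d,p,p_0,K,m$, the norms in Condition $\mathfrak A$, the modulus of continuity of $t\mapsto\int_0^t(\phi^q+\kappa^{q_0})$, and on $\omega,\lambda,\delta$ where these occur. It never depends on $n$ or on the initial data. Repeated indices are summed.

\section{Preliminaries}\label{s3}
\begin{lemma}\label{lor}
Let $\varphi\ge0$ on an interval $I\subset[0,1]$. The following hold, and likewise with $q_0$ in place of $q$.
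\begin{enumerate}
\item[(i)] For $1\le\ell\le q$ and $t\in\R$, $\big(\int_I|t-r|^{-1+\ell/q}\varphi(r)^\ell dr\big)^{1/\ell}\le N[\varphi]_{q,I}$. For $\ell=q$ one can take $N=1$.
\item[(ii)] For $\varepsilon>0$, $I$ splits into at most $1+([\varphi]_{q,I}/\varepsilon)^q$ intervals $I'$ with $[\varphi]_{q,I'}\le\varepsilon$.
\item[(iii)] If $q<\bar q\le\infty$, then $[\varphi]_{q,I}\le N_{\bar q}|I|^{1/q-1/\bar q}\|\varphi\|_{L_{\bar q}(I)}$. If $\varphi\le M$ with $M\ge1$, then $[\varphi]_{q,I}\le1+\|\varphi\|_{L_q(I)}\log M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is clear for indicators, and it extends by Minkowski's inequality applied to $\varphi=\int_0^\infty\1_{\{\varphi>\lambda\}}d\lambda$. By Minkowski's inequality, the continuous function $(s,t)\mapsto[\varphi]^q_{q,[s,t]}$ is superadditive, which gives (ii). Part (iii) follows from Chebyshev's inequality.
\end{proof}
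We shall often use the identities $-\frac12-\frac d{2p}=-1+\frac1q$ and $-\frac dp=-1+\frac2q$.

We say that a continuous adapted process $Y$ has \emph{property} (D) if, for all $s<t$, the conditional law of $Y_t$ given $\cF_s$ has a density bounded by $N(t-s)^{-d/2}$. In that case
\begin{equation}\label{dens}
(\E_s|f(Y_t)|^\ell)^{1/\ell}\le N(t-s)^{-d/(2\rho)}\|f\|_{L_\rho},\qquad1\le\ell\le\rho,
\end{equation}
and $Y$ is admissible by H\"older's inequality. Khasminskii's lemma states that if $\beta\ge0$ is progressive and $\E_s\int_s^T\beta_rdr\le c$ for all $s\in[S,T]$, then $\E_\tau(\int_\tau^T\beta_rdr)^k\le k!\,c^k$ for all integers $k\ge1$ and stopping times $\tau\in[S,T]$. With \eqref{dens} and Lemma~\ref{lor}(i), it gives
\begin{equation}\label{kry}
\E_\tau\Big(\int_\tau^T|f(r,Y_r)|^2dr\Big)^{m/2}\le N\|f\|^m_{\K([S,T])},
\end{equation}
and the same bound with $\K_0$.

\begin{lemma}\label{garsia}
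Let $R$ be continuous and adapted with $R_0=0$, and put $O_k=\sup_{t\in I_k}|R_t-R_{t_k}|$. Suppose that $\E_{t_j}\sup_{t\ge t_{j+2}}|R_t-R_{t_{j+2}}|\le c$ for $0\le j\le n-2$. Then $\|R^*\|_m\le m(c+3\|\max_kO_k\|_m)$ for $m\ge1$.
\end{lemma}
\begin{proof}
Put $A_k=R^*_{t_k}$ and $\xi=c+3\max_kO_k$. Then $\E_{t_j}(A_n-A_{j-1})\le\E_{t_j}\xi$ for $1\le j\le n$. We follow the Garsia--Neveu argument. Stopping at the first $j$ with $A_j>y$ gives $\E(A_n-y)^+\le\E[\xi\1_{\{A_n>y\}}]$ for $y\geq0$. Integration in $y$ and H\"older's inequality yield $\|A_n\|_m\le m\|\xi\|_m$.
\end{proof}

Let $\cM$ be the Hardy--Littlewood maximal operator. Let $G$ be continuous with $\nabla G\in L_\rho$, where $\rho\in\{p,p_0\}$. Morrey's inequality gives, for all $x,y$,
\begin{equation}\label{mor}
|G(x)-G(y)|\le N\|\nabla G\|_{L_\rho}|x-y|^{1-d/\rho},\qquad|G(x)-G(y)|\le|x-y|\,H_G(x).
\end{equation}
Here $H_G=N(\cM|\nabla G|^\ell)^{1/\ell}$ for a fixed $\ell\in(d,\rho)$, so that $\|H_G\|_{L_\rho}\le N\|\nabla G\|_{L_\rho}$.

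Let $g_C$ be the centred Gaussian density with covariance $C$, and put $g_\tau=g_{\tau\Id}$. If the eigenvalues of $C$ lie in $[\tau/(2K),2K\tau]$, then
\begin{equation}\label{gau}
g_C+\sqrt\tau\,|\nabla g_C|+\tau|\partial_Cg_C|\le Ng_{N\tau}.
\end{equation}
Let $\nu_0,\nu_1$ be Gaussian laws with means $y_0,y_1$ and two such covariances $C_0,C_1$. Then
\begin{equation}\label{hel}
|\nu_1(\varphi)-\nu_0(\varphi)|\le N\Big(\frac{|y_1-y_0|}{\sqrt\tau}+\frac{|C_1-C_0|}\tau\Big)\big(\nu_0(\varphi^2)+\nu_1(\varphi^2)\big)^{1/2}.
\end{equation}
Indeed, differentiation along the segment joining the parameters shows that the first factor bounds $\|\sqrt{\nu_1}-\sqrt{\nu_0}\|_{L_2}$. Now write $\nu_1-\nu_0=(\sqrt{\nu_1}-\sqrt{\nu_0})(\sqrt{\nu_1}+\sqrt{\nu_0})$ and apply the Cauchy--Schwarz inequality.

Every diffusion coefficient $\tilde\sigma$ below is obtained from $\sigma$ by replacing it with $\Id$ on a set of times and possibly mollifying in space. It will always have ellipticity constant at most $2K$ and satisfy $\|\nabla\tilde\sigma_t\|_{L_{p_0}}\le\kappa(t)$. The constants in the appendix are therefore the same for all these coefficients. We fix a small $\eta\in(0,1)$, depending only on $d,p,p_0,K,\kappa$ and determined in Lemmas~\ref{density}, \ref{zvl} and~\ref{neg}. A pair $(\tilde b,\tilde\sigma)$ is called \emph{$\delta$-regular} if
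\[
\|\tilde b\|_{\K(I)}+\|\nabla\tilde\sigma\|_{\K_0(I)}\le\eta\qquad\text{whenever }|I|\le\delta .
\]
All statements about regular pairs hold, with the same proofs and constants, on a subinterval $[S,T]$ in place of $[0,1]$. For statements about the scheme, $S$ must be a grid point.

Let $\cW$ be the space of functions $u$ with $u_1=0$ and $\partial_tu,\nabla^2u\in\K$. For such $u$, both $u$ and $\nabla u$ are bounded and continuous (see the appendix). Mollifying in space then shows that It\^o's formula holds for $u(t,Y_t)$ whenever $Y$ is an admissible It\^o process with bounded diffusion coefficient.

\section{Analysis of the untamed scheme}\label{s4}
In this section $n$ is fixed, $Y=X^n$ and $\bar Y_r=Y_{k_n(r)}$. We work under the following condition. It follows from Condition $\mathfrak B$, with $\cN=\emptyset$, as soon as $\omega(\delta)\le\eta$.

\begin{condC}
There are $\delta>0$ and a Borel set $\cN\subset[0,1]$ with $\int_\cN(1+\phi_n+\kappa)^2dt\le\eta h$ such that the following holds. The pair $(\tilde b,\tilde\sigma)$, equal to $(b^n,\sigma)$ off $\cN$ and to $(0,\Id)$ on $\cN$, is $\delta$-regular. Moreover, $\|\phi_n\|_{L_q(I)}+\|\kappa\|_{L_{q_0}(I)}\le\eta$ whenever $|I|\le\delta$.
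\end{condC}

\subsection{Analytic estimates}
Put $\Sigma_{s,t}(x)=\int_s^ta(r,x)dr$.

\begin{lemma}\label{density}
The scheme has property \emph{(D)}.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $s$ be a grid point and $s<t\le s+\delta$. Let $s=s_0<\dots<s_{L-1}$ be the grid points in $[s,t)$, and put $s_L=t$ and $\tau_i=t-s_i$. Start the scheme at time $s$ from a bounded density $\rho_s$, and let $\rho_r$ be its density at time $r$. Put $\beta_i(x)=\int_{s_i}^{s_{i+1}}b^n(r,x)dr$. Fix $y$ and put $C_i(x)=\Sigma_{s_i,s_{i+1}}(x)+\Sigma_{s_{i+1},t}(y)$. Each step is conditionally Gaussian, so a telescoping sum gives
\[
\rho_t(y)=\int g_{\Sigma_{s,t}(y)}(y-x)\rho_s(x)dx+\sum_{i<L}\int\big[g_{C_i(x)}(y-x-\beta_i(x))-g_{C_i(y)}(y-x)\big]\rho_{s_i}(x)dx .
\]
We estimate the norm of the bracket in $L_1(dx)$. Put
\[
\theta_i=\tau_i^{-1+1/q}\int_{s_i}^{s_{i+1}}\phi_n\,dr,\qquad\theta_i'=\tau_i^{-1+1/q_0}\int_{s_i}^{s_{i+1}}\kappa\,dr .
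\]
By \eqref{mor} and \eqref{gau}, replacing $C_i(y)$ with $C_i(x)$ costs at most $N\theta_i'$. On the set $\{|\beta_i|\le\sqrt{\tau_i}\}$, the shift by $\beta_i$ costs at most
\[
N\tau_i^{-1/2}\int|\beta_i(x)|\,g_{N\tau_i}(y-x)dx\le N\theta_i .
\]
The complement of this set has measure at most $\tau_i^{-p/2}\|\beta_i\|_{L_p}^p$, and the Gaussian densities are bounded by $N\tau_i^{-d/2}$. There the shift therefore costs at most $N\theta_i^p$.

Next, $\sum_i(\theta_i+\theta_i')\le N\eta$. For the times outside $\cN$, this is Lemma~\ref{lor}(i). For the last step, it is H\"older's inequality. For the remaining times, use $\tau_i\ge h$ and $\int_\cN(\phi_n+\kappa)\le\eta h$. If $\eta$ is small enough, we obtain
\begin{equation}\label{par}
\|\rho_t\|_\infty\le\min\big(\|\rho_s\|_\infty,\,N(t-s)^{-d/2}\big)+\tfrac12\,3^{-d/2}\max_{i<L}\|\rho_{s_i}\|_\infty .
\end{equation}
By induction on $L$, $\|\rho_t\|_\infty\le2\|\rho_s\|_\infty$.

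\emph{Step 2.} Now start from a point at the grid time $s$. We claim that $\|\rho_t\|_\infty\le N_1(t-s)^{-d/2}$ for $t-s\le\delta$. If $t-s\le h$, the law is Gaussian. If $h<t-s\le3h$, use $\|\rho_t\|_\infty\le2\|\rho_{s+h}\|_\infty$. If $t-s>3h$, apply \eqref{par} from a grid point in the middle third of $[s,t]$. By induction on the number of steps,
\[
\|\rho_t\|_\infty\le\big(3^{d/2}N+\tfrac12N_1\big)(t-s)^{-d/2},
\]
and the claim follows for $N_1$ large enough.

\emph{Step 3.} Let $s$ be arbitrary, $t-s\le\delta$, and let $s'$ be the first grid point after $s$. Given $\cF_s$, the variable $Y_{t\wedge s'}$ is Gaussian. This settles the case $t\le s'$. Otherwise, Steps 1 and 2 bound the conditional density of $Y_t$ by $N\min((s'-s)^{-d/2},(t-s')^{-d/2})$. For $t-s>\delta$, condition first on $\cF_{t-\delta}$.
\end{proof}

For $s<r$ define $T_{s,r}\varphi(x)=(g_{\Sigma_{s,r}(x)}*\varphi)(x)$. By \eqref{gau} and Young's inequality,
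\begin{equation}\label{Tb}
|T_{s,r}\varphi|\le N\cM\varphi,\qquad\|(T_{s,r}\varphi^2)^{1/2}\|_{L_p}\le N\|\varphi\|_{L_p}.
\end{equation}

\begin{lemma}\label{divl}
For $\varphi\in L_p$ we have $T_{s,r}\varphi-\varphi=\dv F+G$, where
\[
|F|\le N\sqrt{r-s}\,\cM\varphi,\qquad|G|\le N\Big(\int_s^r|\nabla a_u|^2du\Big)^{1/2}\cM\varphi .
\]
\end{lemma}
\begin{proof}
Put $\tau=r-s$. For a constant matrix $C$, differentiating $g_{\theta C}$ in $\theta$ gives
\[
g_C*\varphi-\varphi=\dv(k_C*\varphi),\qquad k_C(z)=-\int_0^1\frac z{2\theta}\,g_{\theta C}(z)d\theta .
\]
By \eqref{gau}, $|k_C|+\tau|\partial_Ck_C|\le N\sqrt\tau\int_0^1\theta^{-1/2}g_{N\theta\tau}\,d\theta$. Take $F(x)=(k_{\Sigma_{s,r}(x)}*\varphi)(x)$. For smooth $\varphi$, the chain rule gives the decomposition with $|G|\le N\tau^{-1/2}|\nabla\Sigma_{s,r}|\cM\varphi$, which implies the stated bound. The general case follows by approximation in $L_p$.
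\end{proof}

\subsection{Moment estimates}
Put $\Gamma_k=\int_{I_k}|b^n(r,Y_{t_k})|dr$, and call step $k$ \emph{long} if $\Gamma_k>\sqrt h$. This event belongs to $\cF_{t_k}$. For a function $G$ write $\jump G_r=G(r,Y_r)-G(r,\bar Y_r)$.

\begin{lemma}\label{mom}
Let $0\le j<n$.
\begin{enumerate}
\item[(i)] For $f\in\K$, $\E_{t_j}\int_{t_{j+1}}^1|f(r,\bar Y_r)|^2dr\le N\|f\|_\K^2$. Also
\[
\E_{t_j}\Big(\int_{t_{j+1}}^1|b^n(r,\bar Y_r)|^2dr\Big)^{p/2}\le N,\qquad\text{and hence}\qquad\Big\|\max_{k\ge1}\Gamma_k\Big\|_p\le N\sqrt h .
\]
\item[(ii)] Let $G$ be $\sigma$, or $a$, or a continuous function with $\|G\|_\infty+\|\nabla G\|_\K\le N$. Let $s(r)=r$, or $s(r)=k_n(r)+\theta h$ with $\theta\in[0,1]$. Then
\[
\E_{t_j}\int_{t_{j+1}}^1|G(r,Y_{s(r)})-G(r,\bar Y_r)|^2dr\le Nh .
\]
\item[(iii)] If $\zeta_k\ge0$ and $\E_{t_k}\zeta_k^m\le Nh^{m/2}$ for all $k$, then $\|\max_k\zeta_k\1_{\{k\text{ long}\}}\|_m\le N\sqrt h$.
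\end{enumerate}
\end{lemma}
\begin{proof}
For $r\ge t_{j+1}$ we have $k_n(r)-t_j\ge(r-t_j)/2$. So \eqref{dens} and Minkowski's inequality give
\[
\Big(\E_{t_j}\Big(\int_{t_{j+1}}^1|f(r,\bar Y_r)|^2dr\Big)^{\rho/2}\Big)^{2/\rho}\le N\int_{t_{j+1}}^1(r-t_j)^{-d/\rho}\|f_r\|^2_{L_\rho}dr,\qquad\rho\in\{p,p_0\}.
\]
For $f\in\K$ and $\rho=p$, apply Lemma~\ref{lor}(i). If $\rho=p$ and $\|f_r\|_{L_p}\le\phi_n(r)$, or $\rho=p_0$ and $\|f_r\|_{L_{p_0}}\le N\kappa(r)$, the right side is at most $N$. To see this, use Lemma~\ref{lor}(i) off $\cN$ and $(r-t_j)^{-d/\rho}\le h^{-1}$ on $\cN$. Since
\begin{equation}\label{Gam}
\Gamma_k^2\le h\int_{I_k}|b^n(r,\bar Y_r)|^2dr,
\end{equation}
this proves (i).

If step $k$ is not long, then $\E_{t_k}|Y_s-Y_{t_k}|^2\le Nh$ for $s\in I_k$. Using \eqref{mor} in that case and the boundedness of $G$ otherwise, we get
\[
\E_{t_k}|G(r,Y_s)-G(r,Y_{t_k})|^2\le Nh\,H_{G_r}(Y_{t_k})^2+N\Gamma_k^2/h .
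\]
Integrating over $r\in I_k$ and summing over $k>j$ gives (ii). Finally, by (i) and \eqref{Gam}, the expected number of long steps is at most $1+h^{-1}\sum_{k\ge1}\E\Gamma_k^2\le N$. This gives (iii).
\end{proof}

\begin{proposition}\label{quad}
For $f\in\K$ and $0\le j\le n-2$,
\[
\E_{t_j}\sup_{t\ge t_{j+2}}\Big|\int_{t_{j+2}}^t\jump f_r\,dr\Big|\le N\sqrt h\,\|f\|_\K .
\]
\end{proposition}
\begin{proof}
Assume that $f$ is scalar and $\|f\|_\K=1$. Sums run over $j+2\le k<n$. We write $\xi_k\approx\xi_k'$ if $\E_{t_j}\max_l|\sum_{k\le l}(\xi_k-\xi'_k)|\le N\sqrt h$. By \eqref{kry} and Lemma~\ref{mom}(i), $\E_{t_j}\sum_k(\int_{I_k}|\jump f_r|dr)^2\le Nh$. It therefore suffices to show that $\xi_k:=\int_{I_k}\jump f_rdr\approx0$. By Doob's inequality, the same bound gives $\xi_k\approx\E_{t_k}\xi_k$.

For $t_k\le s<r\le t_{k+1}$, the conditional law of $Y_r$ given $\cF_s$ is Gaussian. Hence \eqref{hel} gives
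\begin{gather}
|\E_s\varphi(Y_r)-T_{s,r}\varphi(Y_s)|\le N\epsilon_{s,r}\big(\E_s\varphi^2(Y_r)+T_{s,r}\varphi^2(Y_s)\big)^{1/2},\label{frz}\\
\epsilon_{s,r}^2=\int_{I_k}|b^n(u,Y_{t_k})|^2du+\frac1{r-s}\int_s^r|a(u,Y_s)-a(u,Y_{t_k})|^2du .\notag
\end{gather}

\emph{Step 1.} Apply \eqref{frz} with $s=t_k$ and $\varphi=f_r$, and integrate over $r\in I_k$. The second term of $\epsilon_{s,r}^2$ vanishes, so $\E_{t_j}\sum_k\int_{I_k}\epsilon_{t_k,r}^2dr\le Nh$. By the Cauchy--Schwarz inequality, \eqref{kry}, \eqref{Tb} and Lemma~\ref{mom}(i),
\[
\E_{t_k}\xi_k\approx\varphi_k(Y_{t_k}),\qquad\text{where }\varphi_k=\int_{I_k}(T_{t_k,r}f_r-f_r)dr .
\]
Since $|\varphi_k|\le N\int_{I_k}\cM f_r\,dr$ almost everywhere, we also have $\E_{t_j}\sum_k\varphi_k^2(Y_{t_k})\le Nh$.

\emph{Step 2.} Let $I'_k=[t_{k-1},t_{k-1}+h/2]$. The variables $\varphi_k(Y_{t_k})-\frac2h\int_{I'_k}\E_s\varphi_k(Y_{t_k})ds$ are martingale differences, so they are $\approx0$. Extend $f$ and $\kappa$ by zero after time $1$, and put $\mu(s)=h^{-1}\int_s^{s+2h}\|f_r\|_{L_p}dr$. By Minkowski's inequality, $[\mu]_{q,[0,1]}\le2$. For $s\in I'_k$, \eqref{Tb} gives $\|(T_{s,t_k}\varphi_k^2)^{1/2}\|_{L_p}\le Nh\mu(s)$. Hence \eqref{kry} and Lemma~\ref{mom}(i),(ii) yield
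\[
\E_{t_j}\sum_k\frac2h\int_{I'_k}T_{s,t_k}\varphi_k^2(Y_s)ds\le Nh,\qquad\E_{t_j}\sum_k\frac2h\int_{I'_k}\epsilon_{s,t_k}^2ds\le N .
\]
By \eqref{frz} on the step $I_{k-1}$ and the Cauchy--Schwarz inequality,
\[
\varphi_k(Y_{t_k})\approx\int_{I'_k}\psi(s,Y_s)ds,\qquad\text{where }\psi_s=\frac2h\sum_k\1_{I_k'}(s)\,T_{s,t_k}\varphi_k .
\]

\emph{Step 3.} We have $\|\psi\|_\K\le N$. Write $T_{s,t_k}\varphi_k=\varphi_k+(T_{s,t_k}\varphi_k-\varphi_k)$ and apply Lemma~\ref{divl} to both terms. With $1/p_1=1/p+1/p_0$, this gives $\psi=\dv F+G$, where
\[
\|F_s\|_{L_p}\le N\sqrt h\,\mu(s),\qquad\|G_s\|_{L_{p_1}}\le N\alpha(s)\mu(s),\qquad\alpha(s)=\Big(\int_s^{s+2h}\kappa^2\Big)^{1/2}.
\]
Note that $\|\alpha\|_{L_{q_0}([0,1])}\le N\sqrt h$.

Split $[t_{j+1},1]$ into at most $\lceil1/\delta\rceil$ intervals $[S,T]$ of length at most $\delta$. On each of them, solve $\partial_tu+\frac12a^{ij}\partial_{ij}u=-\psi$ with $u_T=0$. By Lemmas~\ref{pos} and~\ref{neg}, on $[S,T]$,
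\[
\|\nabla^2u\|_\K\le N,\qquad\|u\|_\infty+\|\nabla u\|_\K\le N\sqrt h .
\]
Evaluating $\psi$ and the derivatives of $u$ at $(r,Y_r)$, It\^o's formula gives
\[
\int_S^t\psi\,dr=u_S(Y_S)-u_t(Y_t)+\int_S^t\Big(\nabla u\cdot b^n(r,\bar Y_r)-\tfrac12\jump{a^{ij}}_r\partial_{ij}u\Big)dr+\int_S^t\nabla u\cdot\sigma(r,\bar Y_r)dB_r .
\]
Apply the Cauchy--Schwarz and Doob inequalities, \eqref{kry} and Lemma~\ref{mom}. The supremum over $t$ of each term has conditional expectation at most $N\sqrt h$.
\end{proof}

\section{Analysis of the equation}\label{s5}
\subsection{Regular coefficients}
In this subsection, $(\tilde b,\tilde\sigma)$ is a $\delta$-regular pair and $\tilde a=\tilde\sigma\tilde\sigma^\top$.

\begin{lemma}\label{zvl}
For $\lambda$ large enough, depending on $\delta$, equation \eqref{zv} with $(\tilde b,\tilde a)$ in place of $(b^n,a)$ has a unique solution $U\in\cW$. It satisfies
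\[
\|\nabla U\|_\infty\le\tfrac12,\qquad\|U\|_\infty+\|\partial_tU\|_\K+\|\nabla^2U\|_\K\le N,\qquad\|U_t-U_s\|_\infty\le N|t-s|^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\mathcal R_\lambda f\in\cW$ solve $\partial_tu+\frac12\tilde a^{ij}\partial_{ij}u=\lambda u-f$. Lemma~\ref{pos}, applied to $e^{-\lambda(r-t)}u_r$ on $[t,1]$, gives
\[
\|\nabla\mathcal R_\lambda f(t)\|_\infty\le N_0\big(\|f\|_{\K([t,(t+\delta)\wedge1])}+e^{-\lambda\delta}\|f\|_\K\big),
\]
where $N_0$ does not depend on $\delta$ or $\lambda$. Take $\eta$ small and then $\lambda$ large. The map $G\mapsto\nabla\mathcal R_\lambda((\Id+G)\tilde b)$ is then a $\frac13$-contraction in the supremum norm, and it preserves the ball of radius $\frac12$. Its fixed point gives $U$, and Lemma~\ref{pos} gives the second bound. For the last bound, compare $U$ with its average over a ball of radius $|t-s|^{1/2}$, and use $\|\partial_tU\|_{\LL^q_p}\le N$.
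\end{proof}

Put $\Phi(t,x)=x+U(t,x)$. The \emph{defect} of a continuous adapted process $Y$ is
\begin{equation}\label{def}
R_t(Y)=\Phi(t,Y_t)-\Phi(0,Y_0)-\lambda\int_0^tU(r,Y_r)dr-\int_0^t(\nabla\Phi\,\tilde\sigma)(r,Y_r)dB_r .
\end{equation}
If $Y$ is admissible and $dY=\beta\,dt+\varsigma\,dB$ with $\varsigma$ bounded, It\^o's formula gives
\begin{equation}\label{ito}
dR(Y)=\nabla\Phi\,(\beta-\tilde b)\,dt+\tfrac12(\varsigma\varsigma^\top-\tilde a)^{ij}\partial_{ij}U\,dt+\nabla\Phi\,(\varsigma-\tilde\sigma)\,dB,
\end{equation}
where all functions are evaluated at $(t,Y_t)$.

\begin{lemma}\label{stab}
Let $Y$ have property \emph{(D)}, let $Y'$ be continuous and adapted, and put $Z=Y-Y'$. For $m\ge1$,
\[
N^{-1}\|Z^*\|_m\le\|Z_0\|_m+\|(R(Y)-R(Y'))^*\|_m\le N\|Z^*\|_m .
\]
\end{lemma}
\begin{proof}
By \eqref{mor}, the values of $\nabla\Phi\,\tilde\sigma$ at $(r,Y_r)$ and $(r,Y'_r)$ differ by at most $|Z_r|H(r,Y_r)$, where $H=N(H_{\nabla U}+H_{\tilde\sigma})$. Fix $[s,t]$, and put $\varepsilon=\|\nabla^2U\|_{\K([s,t])}+\|\nabla\tilde\sigma\|_{\K_0([s,t])}$. We claim that
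\begin{equation}\label{V}
\|V^{1/2}\|_m\le N\varepsilon\|Z^*_t\|_m,\qquad\text{where }V=\int_s^t(Z^*_r)^2H(r,Y_r)^2dr .
\end{equation}
For $i\in\mathbb Z$, let $\tau_i=\inf\{r\ge s:Z_r^*\ge2^i\}$ and $\xi_i=\1_{\{\tau_i\le t\}}\int_{\tau_i}^tH(r,Y_r)^2dr$. Then
\[
V\le\sum_i4^{i+1}\xi_i\le8Z^*_t\sup_i2^i\xi_i .
\]
By \eqref{kry},
\[
\E\sup_i(2^i\xi_i)^m\le N\varepsilon^{2m}\sum_i2^{im}\PP(Z^*_t\ge2^i)\le N\varepsilon^{2m}\E(Z^*_t)^m .
\]
The Cauchy--Schwarz inequality now gives \eqref{V}.

We have $\frac12|Z_r|\le|\Phi(r,Y_r)-\Phi(r,Y_r')|\le\frac32|Z_r|$. The second inequality of the lemma thus follows from \eqref{def}, the Burkholder--Davis--Gundy inequality and \eqref{V} on $[0,1]$. The same ingredients give
\[
\|Z^*_t\|_m\le N\|Z^*_s\|_m+N(\varepsilon+t-s)\|Z^*_t\|_m+N\|(R(Y)-R(Y'))^*\|_m .
\]
By Lemma~\ref{lor}(ii), $[0,1]$ splits into at most $N$ intervals on which the middle term can be absorbed. This proves the first inequality when $\|Z^*\|_m<\infty$. In general, apply the argument to $Z$ stopped when $|Z-Z_0|$ reaches a level, and let the level tend to infinity.
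\end{proof}

\begin{proposition}\label{reg}
For every initial value, the equation with coefficients $(\tilde b,\tilde\sigma)$ has exactly one admissible solution $Y$, and $Y$ has property \emph{(D)}. Moreover, $\|(Y-Y^j)^*\|_m\to0$ for all $m$, where the $Y^j$ solve equations whose coefficients are $\delta$-regular and bounded together with all their spatial derivatives.
\end{proposition}
\begin{proof}
Replace $(\tilde b,\tilde\sigma)$ with $(0,\Id)$ at the times where $\|\tilde b_t\|_{L_p}+\|\nabla\tilde\sigma_t\|_{L_{p_0}}>j$. Then mollify in space on a sufficiently fine scale. By \eqref{mor}, this gives $\delta$-regular pairs $(b_j,\sigma_j)$ with ellipticity constant at most $2K$ such that
\[
\|b_j-\tilde b\|_\K+\|\sigma_j-\tilde\sigma\|_{\LL^2_\infty}\to0 .
\]
Each $Y^j$ is the limit of its Euler schemes, so it has property (D), uniformly in $j$, by Lemma~\ref{density}. By \eqref{ito} and \eqref{kry}, $\|R(Y^j)^*\|_m\to0$. By Lemma~\ref{stab}, $(Y^j)$ is a Cauchy sequence.

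The limit $Y$ inherits (D). Approximating $\tilde b$ in $\LL^q_p$ by smooth compactly supported functions shows that $Y$ solves the equation. Every admissible solution has zero defect, so uniqueness follows from Lemma~\ref{stab}.
\end{proof}

\subsection{Critical coefficients}
Let $M\ge2$, and let $E\subset[0,1]$ be a Borel set on which $\phi+\kappa\le M$. Let $(b_E,\sigma_E)$ equal $(b,\sigma)$ at times in $E$ and $(0,\Id)$ at other times. Constants below do not depend on $M$ or $E$, and we write
\[
A_M=e^{N(\log M)^\vartheta}.
\]
An interval on which $(b_E,\sigma_E)$ is $1$-regular is called a \emph{block}. By Lemma~\ref{lor}, every interval of length $\tau=N^{-1}M^{-(q\vee q_0)}$ is a block. By the same lemma, $[0,1]$ splits into at most $N(\log M)^{q\vee q_0}$ blocks. In particular, Proposition~\ref{reg} applies to $(b_E,\sigma_E)$. We denote by $X^E$ the solution started from $x_0$.

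\begin{proposition}\label{flow}
Let $Y,Y'$ be admissible solutions on $[s,1]$ of the equation with coefficients $(b_E,\sigma_E)$. For $m\ge1$,
\[
\Big\|\sup_{t\ge s}|Y_t-Y_t'|\Big\|_m\le A_M\|Y_s-Y'_s\|_m .
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{stab} on each block of a partition. Since $A_M$ absorbs the number of blocks, it suffices to bound $\|Y_T-Y'_T\|_m$ for a fixed $T$. By Proposition~\ref{reg}, we may replace the coefficients with their mollifications. In this proof we call these $b$ and $\sigma$, and we let $\Psi_{t,T}$ be their stochastic flow. By conditioning on $\cF_s$ and Jensen's inequality, it suffices to show, for even $m$, that
\[
u(t,x,z):=\E|\nabla\Psi_{t,T}(x)z|^m\le A_M|z|^m .
\]

\emph{Step 1.} We regard $u(t,x)$ as an element of the finite-dimensional space of homogeneous polynomials of degree $m$ in $z$, with a fixed Euclidean norm. It is bounded together with its spatial derivatives. It solves the backward Kolmogorov equation of the pair $(\Psi,\nabla\Psi z)$:
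\[
\partial_tu+\tfrac12a^{ij}\partial_{ij}u+b^i\partial_iu+\partial_lb^iz^l\partial_{z^i}u+\sigma^{ik}\partial_l\sigma^{jk}z^l\partial_i\partial_{z^j}u+\tfrac12\partial_l\sigma^{ik}\partial_{l'}\sigma^{jk}z^lz^{l'}\partial_{z^i}\partial_{z^j}u=0 .
\]
The operators $z^l\partial_{z^i}$ and $z^lz^{l'}\partial_{z^i}\partial_{z^j}$ act on this space as fixed matrices. Taking the derivative off $b$, we obtain
\begin{gather*}
\partial_tu+\tfrac12\partial_i(a^{ij}\partial_ju)+\partial_iF^i+G=0,\\
|F|\le N|b||u|,\qquad|G|\le N(|b|+|\nabla\sigma|)|\nabla u|+N|\nabla\sigma|^2|u| .
\end{gather*}

\emph{Step 2.} Let $\ell\ge4$ and $x_*\in\R^d$. Constants do not depend on either. Put
\[
\zeta(x)=(1+|x-x_*|^2)^{-d/2},\qquad w=|u|^{\ell/2},\qquad D^2=\ell|u|^{\ell-2}|\nabla u|^2+\ell^2|u|^{\ell-2}\big|\nabla|u|\big|^2 .
\]
Note that $|\nabla\zeta|\le N\zeta$, and
\[
\ell|u|^{\ell-1}|\nabla u|\le\sqrt\ell\,wD,\qquad\ell|u|^{\ell-1}\big|\nabla|u|\big|\le wD .
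\]
Test the equation against $\ell|u|^{\ell-2}u\,\zeta^2$ and integrate by parts. For some $c>0$,
\[
-\frac d{dt}\int w^2\zeta^2+c\int D^2\zeta^2\le N\int\Big[\big(1+\ell|b|+\sqrt\ell\,|\nabla\sigma|\big)wD+\ell\big(|b|+|\nabla\sigma|^2\big)w^2\Big]\zeta^2 .
\]
Put $v=w\zeta$, so that $|\nabla v|\le D\zeta+Nv$. By Young's inequality, with a smaller $c$,
\[
-\frac d{dt}\|v\|_{L_2}^2+c\|\nabla v\|_{L_2}^2\le N\int\big(1+\ell^2|b|^2+\ell|\nabla\sigma|^2\big)v^2 .
\]
For $\varepsilon>0$, the H\"older and Gagliardo--Nirenberg inequalities give
\[
\int f^2v^2\le N\|f\|_{L_p}^2\|v\|_{L_2}^{2-2d/p}\|\nabla v\|_{L_2}^{2d/p}\le\varepsilon\|\nabla v\|^2_{L_2}+N_\varepsilon\|f\|_{L_p}^q\|v\|_{L_2}^2,
\]
and likewise with $p_0,q_0$. Therefore
\[
-\frac d{dt}\|v\|^2_{L_2}\le N(1+\ell^q\phi^q+\ell^{q_0/2}\kappa^{q_0})\|v\|_{L_2}^2 .
\]
Put $\beta=\max(q,q_0/2)$. Since $u(T,\cdot)$ is constant, Gr\"onwall's lemma yields
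\begin{equation}\label{en}
\Big(\int|u(t,x)|^\ell\zeta(x)^2dx\Big)^{1/\ell}\le\exp(N\ell^{\beta-1}),\qquad t\le T .
\end{equation}

\emph{Step 3.} On a block, $\nabla\Psi$ has moments bounded by $N$, by Lemma~\ref{stab} and Fatou's lemma. This settles the case $T-t\le\tau$. Otherwise, let $\xi=\Psi_{t,t+\tau}(x)$ and $x_*=x$. The density of $\xi$ is at most $N\tau^{-d/2}$, and $\xi-x$ has bounded moments by \eqref{kry}. The Markov property, H\"older's inequality and \eqref{en} give
\begin{align*}
|u(t,x)|&\le N\E\big[|\nabla\Psi_{t,t+\tau}(x)|^m|u(t+\tau,\xi)|\big]\\
&\le N\big(\E[|u(t+\tau,\xi)|^\ell\zeta(\xi)^2]\big)^{1/\ell}\le\exp\Big(\frac{N\log M}\ell+N\ell^{\beta-1}\Big).
\end{align*}
Choose $\ell=4+(\log M)^{1/\beta}$, and note that $1-1/\beta=\vartheta$.
\end{proof}

Let $Y$ be any continuous adapted process, and let $0=s_0<\dots<s_k=1$. Let $Y^i$ solve the equation with coefficients $(b_E,\sigma_E)$ on $[s_i,1]$, with $Y^i_{s_i}=Y_{s_i}$. For $t\in[s_j,s_{j+1}]$,
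\[
X^E_t-Y_t=(X^E_t-Y^0_t)+\sum_{i<j}(Y^i_t-Y^{i+1}_t)+(Y^j_t-Y_t).
\]
Proposition~\ref{flow} therefore implies
\begin{equation}\label{fan}
\|(X^E-Y)^*\|_m\le A_M\Big(\|x_0-Y_0\|_m+\sum_{i<k}\Big\|\sup_{[s_i,s_{i+1}]}|Y-Y^i|\Big\|_m\Big).
\end{equation}

\begin{proposition}\label{wp}
Equation \eqref{sde} has exactly one admissible solution $X$. It is strong, and $\|(X-X^E)^*\|_m\le A_M|E^c|^{1/3}$ for all $m\ge1$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We show that $X^E$ satisfies \eqref{adm} with $C=N$. Put $\mathbb Y=\LL^{2q/3}_{2p/3}$. For an interval $[S,T]$, let $\Theta$ be the least constant such that
\[
\E_s\int_s^T|f(r,X^E_r)|dr\le\Theta\|f\|_{\mathbb Y}\qquad\text{for all }s\in[S,T]\text{ and all }f.
\]
It is finite by \eqref{dens}, whose constant here depends on $M$. Solve $\partial_tu+\frac12(\sigma_E\sigma_E^\top)^{ij}\partial_{ij}u=-|f|$ with $u_T=0$. By Lemma~\ref{pos}, $\|u\|_\infty+\|\nabla u\|_{\LL^{2q}_{2p}}\le N\|f\|_{\mathbb Y}$. It\^o's formula applies to $u$, by mollification and because $\Theta<\infty$. It gives
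\[
\E_s\int_s^T|f(r,X^E_r)|dr\le2\|u\|_\infty+\Theta\|b\cdot\nabla u\|_{\LL^{2q/3}_{2p/3}([S,T])}\le N\big(1+\Theta\|b\|_{\LL^q_p([S,T])}\big)\|f\|_{\mathbb Y} .
\]
Hence $\Theta\le N$ on short intervals. Sum over such intervals, and apply the result to $|f|^{3/2}$.

\emph{Step 2.} Let $E'\supset E$, where $E'=[0,1]$ is allowed. Let $Y$ be an admissible solution of the equation with coefficients $(b_{E'},\sigma_{E'})$, started from $x_0$. On a block, form the defect with respect to $(b_E,\sigma_E)$. For $Y$, the integrands in \eqref{ito} vanish on $E$. By H\"older's inequality, \eqref{adm} and Khasminskii's lemma, $\|R(Y)^*\|_m\le C'|E^c|^{1/3}$, where $C'$ depends on $Y$ only through the constant in \eqref{adm}. Lemma~\ref{stab} and \eqref{fan} give
\[
\|(X^E-Y)^*\|_m\le C'A_M|E^c|^{1/3}.
\]

\emph{Step 3.} For $E=\{\phi+\kappa\le M\}$ we have $|E^c|\le NM^{-2}$, so the last bound tends to zero as $M\to\infty$. This gives uniqueness. With Step 1, it also shows that these $X^E$ form a Cauchy family. The limit satisfies \eqref{adm} with $C=N$. It solves \eqref{sde}, as one sees by approximating $b$ in $\LL^q_p$ by smooth compactly supported functions. It is strong because it is a limit of strong solutions.
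\end{proof}

\section{Proof of the main results}\label{s6}
\begin{proposition}\label{defect}
Assume Condition $\mathfrak C$, and form the defect with respect to the pair $(\tilde b,\tilde\sigma)$ given there. For every $m\ge1$,
\[
\|R(X^n)^*\|_m\le N\big(\sqrt h+J_n(m)\big).
\]
\end{proposition}
\begin{proof}
We use the notation of Section~\ref{s4} and verify the hypothesis of Lemma~\ref{garsia} for $R=R(Y)$. In \eqref{ito} we have $\beta_r=b^n(r,\bar Y_r)$ and $\varsigma_r=\sigma(r,\bar Y_r)$. The first integrand equals
\[
-\jump{\nabla\Phi\,\tilde b}_r+\jump{\nabla U}_r\,\tilde b(r,\bar Y_r)+\1_\cN(r)\nabla\Phi(r,Y_r)b^n(r,\bar Y_r).
\]
Also
\[
|\varsigma\varsigma^\top-\tilde a|+|\varsigma-\tilde\sigma|\le N(|\jump\sigma_r|+\1_\cN(r)),\qquad|\cN|\le h .
\]
Apply Proposition~\ref{quad} to $\nabla\Phi\,\tilde b\in\K$. To the other terms apply the Cauchy--Schwarz and Doob inequalities, \eqref{kry} and Lemma~\ref{mom}. This gives the hypothesis with $c=N\sqrt h$. It remains to estimate the oscillations $O_k$.

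If step $k$ is long, we use the definition \eqref{def} and Lemma~\ref{zvl}:
\[
O_k\le N\gamma_k+N\sqrt h+N\sup_{t\in I_k}\Big|\int_{t_k}^t\varsigma\,dB\Big|+\sup_{t\in I_k}\Big|\int_{t_k}^t\nabla\Phi\,\tilde\sigma\,dB\Big| .
\]
By Lemma~\ref{mom}(iii), the long steps contribute at most $N(J_n(m)+\sqrt h)$.

If step $k$ is not long, we use \eqref{ito}:
\begin{gather*}
O_k\le N\sqrt h+N\sqrt h\Big(\int_0^1(|\tilde b|+|\nabla^2U|)^2(r,Y_r)dr\Big)^{1/2}+\zeta_k,\\
\zeta_k=\sup_{t\in I_k}\Big|\int_{t_k}^t\nabla\Phi\,(\varsigma-\tilde\sigma)dB\Big| .
\end{gather*}
The middle term is controlled by \eqref{kry}. By \eqref{mor},
\[
|\varsigma-\tilde\sigma|\le N\kappa(r)|Y_r-Y_{t_k}|^{2/q_0}+N\1_\cN(r),
\]
and on such a step $\sup_{r\in I_k}|Y_r-Y_{t_k}|$ is of order $\sqrt h$ in all conditional moments. Put $\ell=\max(m,q_0)$. On this event, the Burkholder--Davis--Gundy and H\"older inequalities give
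\[
\E_{t_k}\zeta_k^\ell\le Nh^{\ell/2}\|\kappa\|^\ell_{L_{q_0}(I_k)}+N|\cN\cap I_k|^{\ell/2}.
\]
The sum of the right side over $k$ is at most $Nh^{\ell/2}$. Thus $\|\max_kO_k\|_m\le N(\sqrt h+J_n(m))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{two}]
Choose $\delta$ with $\omega(\delta)\le\eta$. Then Condition $\mathfrak C$ holds with $\cN=\emptyset$, and $X$ has property (D) by Proposition~\ref{reg}. Form the defects with respect to $(b^n,\sigma)$. By \eqref{ito}, $\|R(X)^*\|_m=\varpi_n(m)$. Lemma~\ref{stab} and Proposition~\ref{defect} give the first inequality of the theorem. They also give
\[
\|x_0-x_0^n\|_m+\varpi_n(m)\le N\big(\cE_n(m)+\sqrt h+J_n(m)\big).
\]
It remains to bound $J_n(m)$. If step $k$ is not long, then $\gamma_k\le\sqrt h$. In any case, subtracting \eqref{sde} from \eqref{em} gives
\[
\gamma_k\le2(X-X^n)^*+\sqrt h\Big(\int_0^1|b(r,X_r)|^2dr\Big)^{1/2}+\sup_{t\in I_k}\Big|\int_{t_k}^t\big(\sigma(r,X_r)-\sigma(r,X^n_{t_k})\big)dB_r\Big| .
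\]
By \eqref{kry} and Lemma~\ref{mom}(iii), $J_n(m)\le N(\cE_n(m)+\sqrt h)$. The bound on $J_n(p)$ follows from Lemma~\ref{mom}(i).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Let $E=\{\phi+\phi_n+\kappa\le M\}$ and $\varepsilon=(q\wedge q_0)-2$. Then
\[
\int_{E^c}(1+\phi+\phi_n+\kappa)^2dt\le NM^{-\varepsilon}.
\]
Choose $M=Nn^{2/\varepsilon}$, so that this integral is at most $\eta h^2$. By Proposition~\ref{wp}, $\|(X-X^E)^*\|_m\le A_M\sqrt h$.

By Lemma~\ref{lor}, $[0,1]$ splits into at most $N(\log n)^{q\vee q_0}$ blocks $I$ on which, in addition, $(b^n\1_E,\sigma_E)$ is $1$-regular and $\|\phi_n\|_{L_q(I)}+\|\kappa\|_{L_{q_0}(I)}\le\eta$. For each partition point, we add the next grid point to the partition. Each resulting block $[s_i,s_{i+1}]$ either lies within one step or begins at a grid point. We apply \eqref{fan} with $Y=X^n$ and estimate the local errors.

Suppose that the block lies within one step. On it, $X^n$ and $Y^i$ move by at most $N(J_n(m)+\sqrt h)$ in $L_m(\Omega)$, by the definition of $J_n$ and by \eqref{kry}. The local error obeys the same bound.

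Suppose that the block begins at a grid point. Then Condition $\mathfrak C$ holds on it with $\delta=1$ and $\cN=E^c\cap[s_i,s_{i+1}]$. By Lemma~\ref{stab}, Proposition~\ref{defect} and \eqref{ito},
\[
\Big\|\sup_{[s_i,s_{i+1}]}|X^n-Y^i|\Big\|_m\le N\Big(\sqrt h+J_n(m)+\Big\|\int_{s_i}^{s_{i+1}}\1_E|b-b^n|(r,Y^i_r)dr\Big\|_m\Big).
\]
Let $s$ be a time in the block. Use \eqref{dens} with $\rho=p$ for $r-s\le(h/M)^2$, and with $\rho=p/2$ for larger $r$. H\"older's inequality then gives
\[
\E_s\int_s^{s_{i+1}}\1_E|b-b^n|(r,Y^i_r)dr\le Nh+N(\log n)^{1-2/q}\|b-b^n\|_{\LL^{q/2}_{p/2}}.
\]
By Khasminskii's lemma, the $L_m(\Omega)$-norm above satisfies the same bound. Summing over the blocks proves \eqref{maine}, because $A_M\le e^{N(\log n)^\vartheta}$ and this factor absorbs powers of $\log n$.

We turn to $J_n(p)$. At most $N(\log n)^{q\vee q_0}$ steps contain a partition point. For $k\ge1$, the density of $X^n_{t_k}$ is at most $Nh^{-d/2}$, so
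\[
\|\gamma_k\|_p\le Nh^{-d/(2p)}\int_{I_k}\phi_n\,dr\le N\sqrt h .
\]
Every other step lies in a block that begins at a grid point, and is not the first step of that block. By Lemma~\ref{mom}(i), the largest such step in a block has $L_p(\Omega)$-norm at most $N\sqrt h$. Summing these bounds completes the proof.
\end{proof}

\section{Optimality on the critical line}\label{s7}
\begin{proof}[\bf Proof of Theorem~\ref{lower}]
Put $j=1$ in case (a). Put $j=2$ and $r=q_0$ in case (b). In both cases $\theta=1-j/r$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a number $\varrho\ge1$ to be chosen, put
\[
\psi(y)=y^1\chi(|y|/\varrho),\qquad L(t)=\log(e/t),\qquad\epsilon(t)=\frac1{4\varrho\,L(t)^{1/r}\log(eL(t))}.
\]
Then $|\epsilon\psi|\le\frac12$, and $|\nabla\psi|\le C_0$ with $C_0$ independent of $\varrho$. With $e_1$ the first basis vector, define
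\begin{align*}
\text{(a)}\quad&b(t,x)=\epsilon(t)t^{-1/2}\psi(x/\sqrt t)\,e_1,&&\sigma=\Id;\\
\text{(b)}\quad&b=0,&&\sigma(t,x)=\Id+\epsilon(t)\psi(x/\sqrt t)\,e_1e_1^\top .
\end{align*}
Then $\phi=C\epsilon(t)t^{-1/q}$ in case (a), and $\kappa=C\epsilon(t)t^{-1/q_0}$ in case (b). Since $\int_0^1\epsilon^r\,dt/t<\infty$, the integrability conditions hold. Since $\sigma(t,0)=\Id$, the variable $X^n_1$ is a function of $(B_t)_{t\ge h}$.

Let $\tilde B$ be a Brownian motion that equals $B$ on $[h,1]$ and that is, on $[0,h]$, conditionally independent of $B$ given $B_h$. Let $\tilde X$ be the solution driven by $\tilde B$, and enlarge $\cF_h$ so that it contains $\tilde B|_{[0,h]}$. The pairs $(X_1,\hat X)$ and $(\tilde X_1,\hat X)$ have the same law. Hence
\[
2\|X_1-\hat X\|_2\ge\|Z_1\|_2,\qquad\text{where }Z=X^1-\tilde X^1 .
\]

\emph{Step 1: the first step creates an error.} Put $W_s=B_{hs}/\sqrt h$. We have $\|X_t-B_t\|_2\le C\epsilon(t)\sqrt t$. Moreover $\epsilon(h)\to0$, and $\epsilon(hs)/\epsilon(h)\to1$ boundedly for $s\in(0,1]$. By dominated convergence,
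\[
\frac{X^1_h-B^1_h}{\sqrt h\,\epsilon(h)}-\Xi(W)\to0\quad\text{in }L_2(\Omega),
\]
where $\Xi=\int_0^1s^{-1/2}\psi(W_s/\sqrt s)ds$ in case (a), and $\Xi=\int_0^1\psi(W_s/\sqrt s)dW^1_s$ in case (b).

The variable $\Xi$ is not a function of $W_1$. In case (a), it is a continuous nonconstant functional on the support of each Brownian bridge. In case (b), if $\Xi$ were a function of $W_1$, the integrand in its martingale representation would be a real-analytic function of $W_s$. But $\psi$ is nonzero and has compact support.

Thus $Z_h/(\sqrt h\,\epsilon(h))$ converges in law to a variable that is not identically zero. Consequently, there are $c>0$ and $C_1\ge1$ such that, for large $n$, the event
\[
\mathcal A=\big\{|Z_h|\ge c\sqrt h\,\epsilon(h),\ \ |X_h|\vee|\tilde X_h|\le C_1\sqrt h\big\}
\]
has probability at least $c$.

\emph{Step 2: the equation amplifies the error.} On $[h,1]$, the processes $X$ and $\tilde X$ differ only in their first coordinate. Hence
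\[
\psi(X_t/\sqrt t)-\psi(\tilde X_t/\sqrt t)=\alpha_tZ_t/\sqrt t,
\]
where $\alpha$ is adapted, $|\alpha_t|\le C_0$, and $\alpha_t=1$ whenever $|X_t|\vee|\tilde X_t|\le\varrho\sqrt t$. So $Z$ solves a scalar linear equation.

Let $\mathbb Q=\PP$ in case (a). In case (b), let $d\mathbb Q/d\PP$ be the stochastic exponential of $2\int_h^\cdot\alpha_t\epsilon(t)t^{-1/2}dB^1_t$ at time $1$. Solving the linear equation gives
\[
\E_hZ_1^2=Z_h^2\;\E^{\mathbb Q}_h\exp\Big(\frac2j\int_h^1\alpha_t^j\epsilon(t)^j\frac{dt}t\Big).
\]
Under $\mathbb Q$, both processes have diffusion coefficients bounded by $\frac32$ and drifts bounded by $(1+3C_0)t^{-1/2}$. On $\mathcal A$, it follows that
\[
\E^{\mathbb Q}_h(|X_t|^2+|\tilde X_t|^2)\le C_2t\qquad\text{for }t\ge C_1^2h,
\]
where $C_2$ depends only on $d$ and $C_0$. Fix $\varrho$ with $\varrho^2\ge2(1+C_0)C_2$. By Chebyshev's inequality, $\E^{\mathbb Q}_h\alpha_t^j\ge\frac12$ on $\mathcal A$ for these $t$. The times in $[h,C_1^2h]$ contribute a bounded amount to the exponent. Jensen's inequality now yields, with a smaller $c$,
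\[
\E Z_1^2\ge c\,h\,\epsilon(h)^2\exp\Big(\frac12\int_h^1\epsilon(t)^j\frac{dt}t\Big).
\]
For large $n$, the last integral is at least $c(\log n)^{\theta}(\log\log n)^{-2}$. The exponential therefore absorbs the factor $c\,\epsilon(h)^2$, and the theorem follows.
\end{proof}

\appendix
\section{Parabolic estimates}
Let $a=\tilde\sigma\tilde\sigma^\top$ for a coefficient $\tilde\sigma$ as in Section~\ref{s3}, and put $\mathcal L=\partial_t+\frac12a^{ij}\partial_{ij}$. By \eqref{mor}, the mean of $|a(s,y)-a(s,z)|$ over $s\in(t,t+r^2)$ and $y,z$ in a ball of radius $r$ is at most $N\|\kappa\|_{L_{q_0}(t,t+r^2)}$. This tends to zero with $r$, uniformly in $t$. Thus $a$ belongs to Krylov's class $VMO_x$.

We use the following known results for uniformly elliptic $a\in VMO_x$, for $\ell,\rho\in(1,\infty)$, on an interval $[S,T]\subset[0,1]$. The constants depend only on $d,\ell,\rho$, the ellipticity constant and the $VMO_x$ modulus.
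\begin{enumerate}
\item[(P1)] For $f\in\LL^\ell_\rho$, there is a unique $u$ with $u,\partial_tu,\nabla^2u\in\LL^\ell_\rho$ such that $\mathcal Lu=-f$ and $u_T=0$. These three norms are at most $N\|f\|_{\LL^\ell_\rho}$. See \cite[Theorem 2.1]{K07} for $\ell\ge\rho$, and \cite[Sections 5 and 8]{DK} in general.
\item[(P2)] For $F\in\LL^\ell_\rho$, there is a unique $v$ with $v,\nabla v\in\LL^\ell_\rho$ such that $\partial_tv+\frac12\dv(a\nabla v)=-\dv F$ and $v_T=0$. It satisfies $\|\nabla v\|_{\LL^\ell_\rho}\le N\|F\|_{\LL^\ell_\rho}$. See \cite[Theorem 2.3]{K07}.
\end{enumerate}
The space $\K$ is a real interpolation space between $\LL^{\ell_0}_p$ and $\LL^{\ell_1}_p$ for $\ell_0<q<\ell_1$ \cite[Section 1.18.6]{Tr}. So both results also hold with $\K$ in place of $\LL^\ell_\rho$. Below, $P_\tau f=g_\tau*f$, and all norms are taken over $[S,T]$.

\begin{lemma}\label{pos}
Let $\mathcal Lu=-f$ and $u_T=0$. If $f\in\K$, then $u$ and $\nabla u$ are continuous, and
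\[
\|u\|_\infty+\|\nabla u\|_\infty+\|\nabla u\|_\K+\|\nabla^2u\|_\K+\|\partial_tu\|_\K\le N\|f\|_\K .
\]
If $f\in\LL^{2q/3}_{2p/3}$, then $u$ is continuous, and $\|u\|_\infty+\|\nabla u\|_{\LL^{2q}_{2p}}\le N\|f\|_{\LL^{2q/3}_{2p/3}}$.
\end{lemma}
\begin{proof}
We have $u_t=\int_t^TP_{r-t}\varphi_r\,dr$, where $\varphi=-\partial_tu-\frac12\Delta u$. By (P1), the norm of $\varphi$ is bounded by a multiple of the norm of $f$. For the first claim, use Lemma~\ref{lor}(i) and
\[
\|P_\tau\varphi\|_{L_\infty}+\|\nabla P_\tau\varphi\|_{L_\infty}\le N\tau^{-1+1/q}\|\varphi\|_{L_p}.
\]
For the second claim, use
\[
\|P_\tau\varphi\|_{L_\infty}\le N\tau^{-3d/(4p)}\|\varphi\|_{L_{2p/3}},\qquad\|\nabla P_\tau\varphi\|_{L_{2p}}\le N\tau^{-1+1/q}\|\varphi\|_{L_{2p/3}},
\]
with the H\"older and Hardy--Littlewood--Sobolev inequalities in time. Continuity follows by approximating $\varphi$ with smooth compactly supported functions.
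\end{proof}

\begin{lemma}\label{neg}
Let $\|\kappa\|_{L_{q_0}([S,T])}\le\eta$ and $1/p_1=1/p+1/p_0$. Suppose that $f\in\K$ and $f=\dv F+G$, where $\|G_t\|_{L_{p_1}}\le\alpha(t)\mu(t)$. Then the solution of $\mathcal Lu=-f$, $u_T=0$, satisfies
\[
\|u\|_\infty+\|\nabla u\|_\K\le N\big(\|F\|_\K+\|\alpha\|_{L_{q_0}([S,T])}[\mu]_{q,[S,T]}\big).
\]
\end{lemma}
\begin{proof}
First consider $w_t=\int_t^TP_{r-t}G_r\,dr$. Heat kernel bounds give
\begin{align*}
\|w_t\|_{L_p}+\|\nabla w_t\|_{L_p}&\le N\int_t^T(r-t)^{-1+1/q_0}\alpha\mu\,dr,\\
\|w_t\|_{L_\infty}&\le N\int_t^T(r-t)^{-1+1/q+1/q_0}\alpha\mu\,dr .
\end{align*}
View the first integral as an operator acting on $\mu$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, its norm on $L_\ell$ is at most $N\|\alpha\|_{L_{q_0}}$ for $2\le\ell<\infty$. By interpolation, the same is true on $L_{q,1}$. For the second integral, use H\"older's inequality and Lemma~\ref{lor}(i) with $\ell=q_0/(q_0-1)$. Hence
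\[
\|w\|_\infty+\|w\|_\K+\|\nabla w\|_\K\le N\|\alpha\|_{L_{q_0}}[\mu]_q .
\]

Now redefine $w$ using $G-\frac12\partial_ia^{ij}\partial_ju$ in place of $G$. The added term has $L_{p_1}$-norm at most $N\kappa(t)\|\nabla u_t\|_{L_p}$. So the last bound holds with the extra term $N\eta\|\nabla u\|_\K$ on the right. The function $v=u-w$ satisfies
\[
\partial_tv+\tfrac12\dv(a\nabla v)=-\dv\big(F+\tfrac12(a-\Id)\nabla w\big),\qquad v_T=0 .
\]
By (P2),
\[
\|\nabla u\|_\K\le N\big(\|F\|_\K+\|\alpha\|_{L_{q_0}}[\mu]_q+\eta\|\nabla u\|_\K\big).
\]
For small $\eta$, the last term can be absorbed. Finally,
\[
\partial_tv+\tfrac12\Delta v=-\dv\big(F+\tfrac12(a-\Id)\nabla u\big).
\]
As in Lemma~\ref{pos}, this gives $\|v\|_\infty\le N(\|F\|_\K+\|\nabla u\|_\K)$.
\end{proof}

\end{document}
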